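\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}

\newtheorem{Theorem}{Theorem}
\newtheorem*{BSTheorem}{Berger--Shaw Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Problem}{Problem}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\YY}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wP}{\widehat P^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Converse of the Berger--Shaw Theorem For Subnormal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Berger and Shaw and of Berger, a rationally multicyclic subnormal operator has a trace class self-commutator and a bounded principal function. This paper proves the converse for pure subnormal operators. We show:
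(1) If $S$ is pure, $[S^*,S]$ is of trace class, and the principal function is at most $d$, then $S$ has $2d+1$ polynomial generators, and a generic $(2d+1)$-tuple generates. Some such operators need $2d$ generators, and the statement is false for hyponormal operators.
(2) For every subnormal operator, $\pi\tr[S^*,S]$, finite or not, is the area integral of the rank of a matrix of Cauchy transforms.
\end{abstract}

\section{Introduction}

Throughout, $S$ is a subnormal operator on a nonzero separable complex Hilbert space $\HH$. We realize its minimal normal extension as multiplication by $z$, written $M_z$, on a reducing subspace $\KK\supset\HH$ of $L^2(\mu,\ell^2)$. Here $\mu$ is a finite positive measure carried by $\sigma(S)$. The inner product of $\KK$ is
\[
(f,G)=\int\langle f(z),G(z)\rangle\,d\mu(z).
\]
We put $\HH^\perp=\KK\ominus\HH$ and let $P$ be the orthogonal projection onto $\HH$. The operator $S$ is pure if it has no normal direct summand. This is equivalent to
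\[
\KK=clos\big(span\{\phi G:\ \phi\in C_c^\infty(\C),\ G\in\HH^\perp\}\big).\tag{1-1}
\]
Our general reference is \cite{conway}. Area measure is denoted by $A$, and ``a.e.'' in the plane refers to $A$.

For $F=(F_1,\dots,F_n)\in\HH^n$, let $P^2(S|F)$ be the closure of the set of vectors $\sum_ip_i(S)F_i$, where the $p_i$ are polynomials. We say that $F$ generates if $P^2(S|F)=\HH$. The cyclic multiplicity $m(S)$ is the least length of a generating tuple, or $\infty$ if there is none. Allowing rational functions with poles off $\sigma(S)$ gives the rational multiplicity $m_R(S)\le m(S)$. The operator is multicyclic if $m(S)<\infty$ and rationally multicyclic if $m_R(S)<\infty$. The same terms apply to any bounded operator.

The basic restriction on such operators is due to \cite{bs73}.

\begin{BSTheorem}
If $T$ is hyponormal and $m_R(T)<\infty$, then $[T^*,T]=T^*T-TT^*$ is of trace class and $\pi\tr[T^*,T]\le m_R(T)A(\sigma(T))$.
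\end{BSTheorem}

A hyponormal operator $T$ with trace class self-commutator has a principal function $g_T\in L^1(A)$, which vanishes off $\sigma(T)$. It is determined by the trace formula
\[
\tr[p(T,T^*),q(T,T^*)]=\frac1\pi\int(\dbar p\,\partial q-\partial p\,\dbar q)\,g_T\,dA\tag{1-2}
\]
for polynomials $p,q$ in $z,\bar z$, with the factors in any order. Off the essential spectrum $\sigma_e(T)$ it equals $-ind(T-\lambda)$. See \cite{mp89} for these facts. \cite{b78} proves that $g_T\le m_R(T)$, and \cite{cp81} prove that $g_S$ is integer valued when $S$ is subnormal.

For one generator, the structure of $S$ is described by \cite{thomson} and, in the rational case, by \cite{ce93}. For several generators, \cite{y17,y18} studies point evaluations and spectral pictures. These results take the generators as given. To our knowledge, upper bounds for $m(S)$ have been published only for special classes:
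\begin{itemize}
\item operators with finite rank self-commutator, which are generated by its range if they are pure (see Example 1 of \cite{y18});
\item restrictions of the Bergman shift \citep{ars96};
\item analytic Toeplitz operators with regular symbols \citep{s86};
\item particular $2$-cyclic operators, such as the Swiss cheese example of \cite{y17} and the duals constructed in \cite{y18}.
\end{itemize}

This leaves the question of which subnormal operators are multicyclic. Our first result answers it: for pure operators, the necessary conditions of Berger and Shaw are sufficient.

\begin{Theorem}\label{T1}
For a pure subnormal operator $S$ the following are equivalent.

(1) $S$ is multicyclic.

(2) $S$ is rationally multicyclic.

(3) $[S^*,S]$ is of trace class and $g_S$ is essentially bounded.

\noindent When they hold, $d=\|g_S\|_\infty$ satisfies
\[
d\le m_R(S)\le m(S)\le 2d+1,
\]
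and for each $n\ge2d+1$ the generating $n$-tuples form a dense $G_\delta$ subset of $\HH^n$.
\end{Theorem}

Nothing is assumed about the spectrum or about $\mu$, and $S^*$ need not have eigenvalues. The lower bound is attained. The upper bound is optimal up to one, since some operators need $2d$ generators (Example \ref{E1}); we do not know whether $2d+1$ occurs. Theorem \ref{T1} fails for hyponormal operators (Example \ref{E2}). A normal summand is easily included: by \cite{bram}, it is multicyclic exactly when its spectral multiplicity is bounded.

The proof uses an invariant that is defined for every subnormal operator. For a compactly supported finite measure $\nu$ and for $f,G\in\KK$, put
\[
\CC\nu(\lambda)=\int\frac{d\nu(z)}{z-\lambda},\qquad \CC_{f,G}=\CC(\langle f,G\rangle\mu).
\]
These integrals converge absolutely a.e., and $(f,G)\mapsto\CC_{f,G}$ is continuous into $L^1_{loc}(A)$. Fix sequences $\{e_i\}$ and $\{G_j\}$ with dense spans in $\HH$ and $\HH^\perp$, respectively.

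\begin{Definition}
The Cauchy rank $r_S(\lambda)\in\{0,1,\dots,\infty\}$ is the rank of the infinite matrix $[\CC_{e_i,G_j}(\lambda)]$.
\end{Definition}

Minors depend continuously, in measure, on the vectors. Hence any matrix $[\CC_{f_i,H_j}]$ with $f_i\in\HH$ and $H_j\in\HH^\perp$ has rank at most $r_S$ a.e., and $r_S$ does not depend on the two sequences. \cite{y17,y18} uses matrices of this kind to find point evaluations. Our second result turns the Berger--Shaw inequality into an identity.

\begin{Theorem}\label{T2}
For every subnormal operator $S$,
\[
\pi\tr[S^*,S]=\int r_S\,dA\qquad\text{in }[0,\infty].
\]
If this quantity is finite, then $g_S=r_S$ a.e.
\end{Theorem}

For pure cyclic operators, \cite{f97} proves that $\pi\tr[S^*,S]=A(\sigma(S)\setminus\sigma_e(S))$. The second assertion of Theorem \ref{T2} is close in spirit to the projection valued mosaic of \cite{cp81} and the idempotent mosaic of \cite{x87}. The first assertion also gives a criterion for $[S^*,S]$ to be of trace class, and it depends on the construction of generators.

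\begin{Corollary}\label{C1}
Let $S$ be pure and suppose that $S-\lambda$ has closed range for a.e.\ $\lambda$, as is the case when $A(\sigma_e(S))=0$. Put $N(\lambda)=\dim\ker(S-\lambda)^*$ and $d=\operatorname{ess\,sup}N\le\infty$. Then
\[
\pi\tr[S^*,S]=\int N\,dA,\qquad d\le m_R(S)\le m(S)\le2d+1.
\]
\end{Corollary}

\begin{Corollary}\label{C2}
The dual $T=M_z^*|_{\HH^\perp}$ of a pure subnormal operator $S$ satisfies $m(T)\le2m_R(S)+1$. In particular, $S$ is multicyclic if and only if its dual is.
\end{Corollary}

Generators are constructed in two steps. We first enlarge $P^2(S|F)$ by allowing certain nonanalytic coefficients, and show that the enlarged space is generically all of $\HH$. The number $2d+1$ enters because a generic projection onto $\C^{2d+1}$ is injective, with an integrable bound, on the sum of two fibers of dimension $d$. This step uses Lipschitz truncation \citep{af84} and pointwise estimates in the manner of \cite{h96}. We then show that the enlargement generically adds nothing. This step combines Vitushkin's localization with the use of Runge's theorem in \cite{bram}.

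Section 2 constructs the generators when $r_S$ is bounded. Section 3 identifies $r_S$ with $g_S$ and proves the results stated above.

\section{Generators of Subnormal Operators With Bounded Cauchy Rank}

The goal of this section is the following theorem.

\begin{Theorem}\label{T3}
Let $S$ be pure and let $r_S\le d$ a.e., where $d$ is a positive integer. If $n\ge2d+1$, then the generating $n$-tuples form a dense $G_\delta$ subset of $\HH^n$.
\end{Theorem}

Put $D=\{|z|<\|S\|+1\}$. For vectors in $\C^k$ we use the bilinear product $b\cdot v=\sum b_iv_i$. The letter $C$ denotes constants, and $\phi[z,\lambda]=(\phi(z)-\phi(\lambda))/(z-\lambda)$. Recall that
\[
\int\dbar\phi\;\CC\nu\,dA=\pi\int\phi\,d\nu,\qquad\phi\in C_c^\infty(\C).\tag{2-1}
\]
For $f\in\HH$, we have $G\perp P^2(S|f)$ if and only if $\CC_{f,G}(\lambda)=0$ for $|\lambda|>\|S\|$. In that case
\[
\CC_{qf,G}(\lambda)=q(\lambda)\,\CC_{f,G}(\lambda)\tag{2-2}
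\]
for every polynomial $q$, wherever the integral on the right converges absolutely.

We begin with three lemmas that do not involve $S$. For $\gamma\in\C^k$ let
\[
\kappa_\gamma=(-\gamma,1)\in\C^{k+1},\qquad\Pi_\gamma(v,v_{k+1})=v+v_{k+1}\gamma\quad(v\in\C^k).
\]
The kernel of $\Pi_\gamma$ is $\C\kappa_\gamma$. If a subspace $W\subset\C^{k+1}$ does not contain $\kappa_\gamma$, let $b(\gamma,W)$ be the shortest vector $b$ with $b\cdot W=0$ and $b\cdot\kappa_\gamma=1$. Its length is $1/\dist(\kappa_\gamma,W)$.

\begin{Lemma}\label{Lproj}
Let $\Gamma$ be a ball in $\C^k$. There is a constant $C$ such that, whenever $\dim W\le k-1$, we have $\kappa_\gamma\notin W$ for almost all $\gamma$ and $\int_\Gamma|b(\gamma,W)|^3d\gamma\le C$.
\end{Lemma}

{\bf Proof:} The map $(\tau,\gamma)\mapsto\tau\kappa_\gamma$ sends $\{1<|\tau|<2\}\times\Gamma$ injectively into a fixed ball $\Gamma'\subset\C^{k+1}$ centered at $0$. Its real Jacobian is $|\tau|^{2k}\ge1$. Therefore
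\[
\int_\Gamma\dist(\kappa_\gamma,W)^{-3}d\gamma\le C\int_{\Gamma'}\dist(\zeta,W)^{-3}d\zeta.
\]
The last integral depends only on $\dim W$. It is finite because $W$ has real codimension at least $4$. \qed

\begin{Lemma}\label{Llip}
Let $\nu$ be a compactly supported measure of finite variation with values in a separable Hilbert space. There is a measurable $\Phi:\C\to[0,\infty]$ such that $A\{\Phi>t\}\le C\|\nu\|/t$, with $C$ absolute, and
\[
\|\CC\nu(\lambda)-\CC\nu(\lambda')\|\le|\lambda-\lambda'|\,(\Phi(\lambda)+\Phi(\lambda'))
\]
whenever $\Phi(\lambda)$ and $\Phi(\lambda')$ are finite.
\end{Lemma}

{\bf Proof:} Put
\[
\mathcal M(\lambda)=\sup_{\rho>0}\frac{|\nu|\{|z-\lambda|\le\rho\}}{\rho^2},\qquad
\mathcal B_*(\lambda)=\sup_{\rho>0}\Big\|\int_{|z-\lambda|>\rho}\frac{d\nu(z)}{(z-\lambda)^2}\Big\|.
\]
Both satisfy the weak type bound. For Hilbert space valued $L^1$ functions this is in Chapter I and Chapter II, \S\S4--5, of \cite{stein}, and measures follow by mollification.

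Let $\rho=|\lambda-\lambda'|$. The disc $|z-\lambda|\le2\rho$ contributes at most $C\rho(\mathcal M(\lambda)+\mathcal M(\lambda'))$ to the two transforms. Outside this disc,
\[
\Big|\frac1{z-\lambda'}-\frac1{z-\lambda}-\frac{\lambda'-\lambda}{(z-\lambda)^2}\Big|\le\frac{2\rho^2}{|z-\lambda|^3}.
\]
So the exterior contributes at most $\rho\,\mathcal B_*(\lambda)+C\rho\,\mathcal M(\lambda)$ to their difference. Take $\Phi=C(\mathcal M+\mathcal B_*)$. \qed

\medskip
Let $\mathcal D$ be the class of measurable functions $u$ for which almost all of $\C$ is a countable union of measurable sets on each of which $u$ is Lipschitz. On such a set define $\dbar_au=\dbar U$, where $U$ is any Lipschitz extension. Two Lipschitz functions have the same gradient a.e.\ on the set where they agree, so $\dbar_au$ is well defined a.e. The class $\mathcal D$ is closed under sums, products, quotients with nonzero denominator, and countable piecing together, and $\dbar_a$ obeys the usual rules. Since translation is continuous in $L^1$,
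\[
\Delta_hu:=\frac{u(\cdot+h)-u+i\,(u(\cdot+ih)-u)}{2h}\longrightarrow\dbar_au\tag{2-3}
\]
locally in measure as $h\downarrow0$. The next lemma is known \citep{abc14}, and we include its short proof.

\begin{Lemma}\label{Lder}
For a compactly supported complex measure $\nu$ we have $\CC\nu\in\mathcal D$ and $\dbar_a\CC\nu=-\pi\,d\nu/dA$, where $d\nu/dA$ is the density of the absolutely continuous part of $\nu$.
\end{Lemma}

{\bf Proof:} Lemma \ref{Llip} gives $\CC\nu\in\mathcal D$ and $|\dbar_a\CC\nu|\le C\Phi$ a.e. So both sides of the formula are continuous in measure with respect to the variation norm of $\nu$. The formula holds for smooth densities and for measures carried by a compact set of area zero, and these span a dense subspace. \qed

\medskip
We now define the enlarged span. For $F\in\HH^n$ write $\CC_{F,G}=(\CC_{F_i,G})_{i\le n}$, and set
\[
V_F(\lambda)=span\{\CC_{F,G_j}(\lambda):j\ge1\}\subset\C^n,
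\]
\[
\YY(F)=\{G\in\KK:\ \CC_{F,G}(\lambda)\in V_F(\lambda)\ \text{a.e.}\},\qquad\wP(S|F)=\KK\ominus\YY(F).
\]
We have $\dim V_F\le r_S$ a.e., and $V_F(\lambda)=0$ for $|\lambda|>\|S\|$. The space $\YY(F)$ is closed, contains $\HH^\perp$, and is orthogonal to $P^2(S|F)$. By (2-2) it is invariant under $M_z^*$. Thus $\wP(S|F)$ is invariant under $S$, and
\[
P^2(S|F)\subset\wP(S|F)\subset\HH.
\]

Let $Q_F(\lambda)$ be the orthogonal projection of $\C^n$ onto $\{b:b\cdot V_F(\lambda)=0\}$. For a bounded, compactly supported, measurable $\beta:\C\to\C^n$, the function $\CC(Q_F\beta\,dA)$ is bounded. Put
\[
h_{F,\beta}=\CC(Q_F\beta\,dA)\cdot F\in\KK.\tag{2-4}
\]
Fubini's theorem gives $(h_{F,\beta},G)=-\int(Q_F\beta)\cdot\CC_{F,G}\,dA$. Hence $\wP(S|F)$ is the closed span of the vectors (2-4). It suffices to use a fixed countable family of $\beta$, namely coordinate vectors times indicators of rational discs.

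Until the end of this section the hypotheses of Theorem \ref{T3} are in force. Call $F\in\HH^n$ \emph{full} if $\dim V_F=r_S$ a.e.

\begin{Lemma}\label{Lfull}
(1) Full tuples are dense in $\HH^n$.

(2) If $F$ is full and $f\in\HH$, then $F+\gamma f=(F_i+\gamma_if)_{i\le n}$ is full for almost all $\gamma\in\C^n$.

(3) For $f\in\HH$, the function $F\mapsto\dist(f,\wP(S|F))$ is upper semicontinuous at every full tuple.
\end{Lemma}

{\bf Proof:} If $F^k\to F$, then along a subsequence
\[
\CC_{F^k,G_j}\to\CC_{F,G_j}\ \text{ a.e., for all }j.\tag{2-5}
\]

(1) By (2-5) and Fatou's lemma, the set $O_\epsilon=\{F:A\{\dim V_F<r_S\}<\epsilon\}$ is open. To see that it is dense, fix $F$ and choose $e=(e_1,\dots,e_K)$ so that $\dim V_e=r_S$ off a set of area less than $\epsilon$. For an $n\times K$ matrix $T$, the space $V_{F+Te}(\lambda)$ is the image of $V_{(F,e)}(\lambda)$ under $(v,v')\mapsto v+Tv'$.

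Suppose that $\dim V_e(\lambda)=\dim V_{(F,e)}(\lambda)=r_S(\lambda)$. Then this map is injective on $V_{(F,e)}(\lambda)$ when $T$ is a large multiple of a matrix that is injective on $V_e(\lambda)$. So it is injective for all $T$ outside a proper algebraic set. By Fubini's theorem, $F+Te\in O_\epsilon$ for almost all $T$. Baire's theorem now gives (1).

(2) We have $V_{F+\gamma f}=\Pi_\gamma V_{(F,f)}$ and $\dim V_{(F,f)}=r_S$ a.e. By Lemma \ref{Lproj} and Fubini's theorem, for almost all $\gamma$ we have $\kappa_\gamma\notin V_{(F,f)}(\lambda)$ a.e.

(3) Let $F$ be full. Since $\dim V_{F^k}\le\dim V_F$ a.e., (2-5) gives $Q_{F^k}\to Q_F$ a.e. Then $Q_{F^k}\beta\to Q_F\beta$ in $L^3(A)$, so the Cauchy transforms converge uniformly on $D$. Hence $h_{F^k,\beta}\to h_{F,\beta}$ for each $\beta$, which proves (3). \qed

\medskip
The following lemma is the main step.

\begin{Lemma}\label{Lkey}
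Let $F\in\HH^n$ and $f\in\HH$. Then $f\in\wP(S|F+\gamma f)$ for almost all $\gamma\in\C^n$.
\end{Lemma}

{\bf Proof:} Fix a ball $\Gamma\subset\C^n$ with normalized Lebesgue measure $d\gamma$. Let $Y_\gamma$ be the projection of $f$ onto $\YY(F+\gamma f)$. It is measurable in $\gamma$, by the Gram--Schmidt process applied to the countable family (2-4). We must show that $\int_\Gamma\|Y_\gamma\|^2d\gamma=0$.

Put $E=(F,f)\in\HH^{n+1}$, $V=V_E$, and $s_\gamma=\CC_{E,Y_\gamma}$. Since $F+\gamma f=\Pi_\gamma E$, we have $s_\gamma(\lambda)\in V(\lambda)+\C\kappa_\gamma$ for almost all $(\gamma,\lambda)$. By Lemma \ref{Lproj} this sum is direct for almost all $(\gamma,\lambda)$, so we can write
\[
s_\gamma(\lambda)=\eta_\gamma(\lambda)+w_\gamma(\lambda)\kappa_\gamma,\qquad\eta_\gamma(\lambda)\in V(\lambda).\tag{2-6}
\]
We discard a fixed null set of $\lambda$, so that for each remaining $\lambda$, (2-6) holds for almost all $\gamma$ and $s_\cdot(\lambda)\in L^2(\Gamma,\C^{n+1})$. If $W\supset V(\lambda)$ and $\dim W\le n-1$, then
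\[
w_\gamma(\lambda)=b(\gamma,W)\cdot s_\gamma(\lambda)\quad\text{for almost all }\gamma.\tag{2-7}
\]
By Lemma \ref{Lproj} and H\"older's inequality, $w_\cdot(\lambda)\in L^{6/5}(\Gamma)$. Set
\[
u(\lambda)=\int_\Gamma w_\gamma(\lambda)\,d\gamma.
\]
For $|\lambda|>\|S\|$ we have $V(\lambda)=0$, and the last coordinate of (2-6) gives $w_\gamma=\CC_{f,Y_\gamma}$. Fix $\phi_0\in C_c^\infty(D)$ equal to $1$ near $\{|z|\le\|S\|\}$. Then $u$ is bounded on the support of $\dbar\phi_0$, and (2-1) gives
\[
\int u\,\dbar\phi_0\,dA=\pi\int_\Gamma(f,Y_\gamma)\,d\gamma=\pi\int_\Gamma\|Y_\gamma\|^2d\gamma.\tag{2-8}
\]
We show in three steps that the left side is zero.

\medskip
\emph{Step 1. For each $\epsilon>0$ there is a measurable $\Phi\ge0$ such that, for $\lambda,\lambda'$ outside a null set,}
\[
\|w_\cdot(\lambda)-w_\cdot(\lambda')\|_{L^{6/5}(\Gamma)}\le|\lambda-\lambda'|\,(\Phi(\lambda)+\Phi(\lambda')),\tag{2-9}
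\]
\emph{and such that, with $C$ independent of $\epsilon$,}
\[
\limsup_{t\to\infty}\ t\,A\{\lambda\in D:\Phi(\lambda)>t\}\le C\epsilon.\tag{2-10}
\]

By (1-1) we can write
\[
Y_\gamma=\sum_{l=1}^L\overline{\alpha_l(\gamma)}\;\bar\phi_l\,G_{j_l}+Y'_\gamma,\qquad\int_\Gamma\|Y'_\gamma\|^2d\gamma<\epsilon^2,
\]
with $\alpha_l\in L^2(\Gamma)$ and $\phi_l\in C_c^\infty(\C)$. Accordingly,
\[
s_\gamma(\lambda)=\sum_l\alpha_l(\gamma)\phi_l(\lambda)\,\CC_{E,G_{j_l}}(\lambda)+s'_\gamma(\lambda)+s''_\gamma(\lambda),
\]
where
\[
s'_\gamma=\CC_{E,Y'_\gamma},\qquad s''_\gamma(\lambda)=\sum_l\alpha_l(\gamma)\int\phi_l[z,\lambda]\,\langle E,G_{j_l}\rangle\,d\mu(z).
\]
The first sum in $s_\gamma(\lambda)$ lies in $V(\lambda)$.

Apply (2-7) at both $\lambda$ and $\lambda'$ with the same space $W=V(\lambda)+V(\lambda')$. Its dimension is at most $2d\le n-1$. The vector $b(\gamma,W)$ annihilates the first sum at both points. Lemma \ref{Lproj} and H\"older's inequality then give
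\[
\|w_\cdot(\lambda)-w_\cdot(\lambda')\|_{L^{6/5}}\le C\|s'_\cdot(\lambda)-s'_\cdot(\lambda')\|_{L^2}+C\|s''_\cdot(\lambda)-s''_\cdot(\lambda')\|_{L^2},
\]
with $C$ depending only on $\Gamma$ and $n$.

The function $\lambda\mapsto s'_\cdot(\lambda)$ is the Cauchy transform of an $L^2(\Gamma,\C^{n+1})$-valued measure. Its variation is at most
\[
\int|E(z)|\Big(\int_\Gamma|Y'_\gamma(z)|^2d\gamma\Big)^{1/2}d\mu(z)\le\epsilon\|E\|.
\]
Lemma \ref{Llip} supplies a majorant $\Phi'$ for it with $A\{\Phi'>t\}\le C\epsilon/t$.

For $s''$ use the identity
\[
\phi[z,\lambda]-\phi[z,\lambda']=(\lambda-\lambda')\,\frac{\phi[z,\lambda']-\phi[\lambda,\lambda']}{z-\lambda}.
\]
It shows that $\|s''_\cdot(\lambda)-s''_\cdot(\lambda')\|_{L^2}\le|\lambda-\lambda'|\Phi''(\lambda)$, where
\[
\Phi''(\lambda)=C_\epsilon\sum_l\int\frac{|E|\,|G_{j_l}|}{|z-\lambda|}\,d\mu.
\]
This function is integrable on $D$, so $tA\{\lambda\in D:\Phi''>t\}\to0$ as $t\to\infty$. Take $\Phi=C(\Phi'+\Phi'')$.

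\medskip
\emph{Step 2. For almost all $\gamma$, we have $w_\gamma\in\mathcal D$ and $\dbar_aw_\gamma=0$ a.e.}

Let $v_j=\CC_{E,G_j}$ and $W(\lambda)=span\{v_j(\lambda),\dbar_av_j(\lambda):j\ge1\}$. Split the plane into countably many measurable sets, on each of which a fixed family $v_{j_1},\dots,v_{j_r}$, with $0\le r\le d$, is a basis of $V$. Let $\eta$ have coordinates in $\mathcal D$ and values in $V$. On such a set, Cramer's rule gives $\eta=\sum\rho_iv_{j_i}$ with $\rho_i\in\mathcal D$. Hence
\[
\dbar_a\eta\in span\{v_{j_i},\ \dbar_av_{j_i}:i\le r\}\subset W\quad\text{a.e. on that set}.\tag{2-11}
\]
Taking $\eta=v_j$ shows that $\dim W\le2d$ a.e.

By Lemma \ref{Lder}, $\dbar_a\CC_{E,G}=-\pi\langle E,G\rangle\,d\mu/dA$. This depends continuously on $G\in\KK$ as an element of $L^1(A)$, and it equals $\phi\,\dbar_av_j$ when $G=\bar\phi G_j$. So (1-1) gives $\dbar_a\CC_{E,G}\in W$ a.e.\ for every $G\in\KK$. In particular, $\dbar_as_\gamma\in W$ a.e.

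By Lemma \ref{Lproj}, for almost all $\gamma$ we have $\kappa_\gamma\notin W(\lambda)$ a.e. For such $\gamma$, Cramer's rule applied to (2-6) shows that $w_\gamma$ and the coordinates of $\eta_\gamma$ belong to $\mathcal D$. Differentiating (2-6) and using (2-11) gives $(\dbar_aw_\gamma)\kappa_\gamma\in W$. Therefore $\dbar_aw_\gamma=0$ a.e.

\medskip
\emph{Step 3. Truncation.} Fix $\epsilon$ and $\Phi$ as in Step 1. Let $Z_t=\{\lambda\in D:\Phi(\lambda)\le t\}$, with the exceptional null set removed. By (2-9), $u$ is $2t$-Lipschitz on $Z_t$. Extend $u|_{Z_t}$ to a $4t$-Lipschitz function $U_t$ on $\C$.

On $Z_{t,h}=Z_t\cap(Z_t-h)\cap(Z_t-ih)$ we have $\Delta_hU_t=\int_\Gamma\Delta_hw_\gamma\,d\gamma$. By (2-9), the functions $\chi_{Z_{t,h}}(\lambda)\Delta_hw_\gamma(\lambda)$ are bounded in $L^{6/5}(\Gamma\times D)$, uniformly in $h$. By Step 2 and (2-3) they tend to $0$ in measure, and hence in $L^1$. Also $A(Z_t\setminus Z_{t,h})\to0$ and $\Delta_hU_t\to\dbar U_t$ a.e. It follows that $\dbar U_t=0$ a.e.\ on $Z_t$.

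For large $t$ we have $|U_t|+|\dbar U_t|\le Ct$ a.e.\ on $D$, with $C$ depending only on $D$, and $|u|\le t$ on the support of $\dbar\phi_0$. Since $\int\dbar(\phi_0U_t)\,dA=0$,
\[
\Big|\int u\,\dbar\phi_0\,dA\Big|=\Big|\int_{D\setminus Z_t}\big((u-U_t)\dbar\phi_0-\phi_0\dbar U_t\big)dA\Big|\le C\,t\,A(D\setminus Z_t).
\]
By (2-10), the left side of (2-8) is at most $C\epsilon$ in modulus. As $\epsilon$ is arbitrary, the lemma follows. \qed

\medskip
It remains to pass from $\wP$ to $P^2$. Call $F\in\HH^n$ \emph{stable} if, for every $h\in\HH$, the function $F'\mapsto\dist(h,P^2(S|F'))$ is continuous at $F$. Each such function is an infimum of continuous functions. It is therefore upper semicontinuous, and so it is continuous on a residual set. A countable dense set of vectors $h$ suffices, since the functions are $1$-Lipschitz in $h$. Thus stable tuples form a residual set.

\begin{Lemma}\label{Lslit}
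If $F\in\HH^n$ is stable, then $P^2(S|F)=\wP(S|F)$.
\end{Lemma}

{\bf Proof:} We have $\dim V_F\le d\le n-2$. By Lemma \ref{Lproj} with $k=n-1$, for almost all $\gamma\in\C^{n-1}$ the function $b(\lambda)=b(\gamma,V_F(\lambda))$ belongs to $L^3(D)$. For such $\gamma$ we shall prove that
\[
b\cdot\CC_{F,G}=0\ \text{ a.e., for every }G\perp P^2(S|F).\tag{2-12}
\]
This is enough. Indeed, $b(\lambda)$ is a nonzero multiple of $Q_F(\lambda)\bar\kappa_\gamma$, and we can choose $n$ such $\gamma$ with the $\kappa_\gamma$ linearly independent. The corresponding vectors $b(\lambda)$ then span the annihilator of $V_F(\lambda)$, so (2-12) gives $G\in\YY(F)$.

Put $H=\Pi_\gamma F\in\HH^{n-1}$. The tuple $(H,F_n)$ comes from $F$ by an invertible linear change, so it is stable and spans the same space. Since $b\cdot\kappa_\gamma=1$, we have $b\cdot v=v_n-a\cdot\Pi_\gamma v$ for $v\in\C^n$, where $a=-(b_1,\dots,b_{n-1})$. Redefine $a$ to be $0$ for $|\lambda|>\|S\|$. Then $a\in L^3(A)$, and (2-12) says that
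\[
\CC_{F_n,G}=a\cdot\CC_{H,G}\quad\text{a.e.}\tag{2-13}
\]
By the definition of $b$, (2-13) holds for $G=G_j$.

Let $\ell_t$ be the line $\re\lambda=t$, oriented upward. Define
\[
u_t=\chi_{\{\re z<t\}}F_n-\Psi_t\cdot H,\qquad\Psi_t(z)=\frac1{2\pi i}\int_{\ell_t}\frac{a(\lambda)}{\lambda-z}\,d\lambda.
\]
H\"older's inequality gives
\[
\int_{\ell_t}\frac{|a(\lambda)|}{|\lambda-z|}\,|d\lambda|\le C\|a\|_{L^3(\ell_t)}\,|t-\re z|^{-1/3}.
\]
The two functions $t\mapsto\|a\|^2_{L^3(\ell_t)}$ and $t\mapsto\int|t-\re z|^{-2/3}|F|^2d\mu$ are locally integrable. So $t\mapsto u_t$ is a locally integrable $\KK$-valued function. We only use values of $t$ at which both functions are finite. For these values the applications of Fubini's theorem below are valid for every $G\in\KK$.

If $G\perp P^2(S|H)$ and $q$ is a polynomial, then by (2-2)
\[
(qu_t,G)=\int_{\re z<t}q\,\langle F_n,G\rangle\,d\mu+\frac1{2\pi i}\int_{\ell_t}q\,a\cdot\CC_{H,G}\,d\lambda.\tag{2-14}
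\]
Suppose that also $G\perp P^2(S|F_n)$. Apply Cauchy's formula on a large rectangle with right side on $\ell_t$. Since $\CC_{F_n,G}$ vanishes on the other three sides, the first term equals $-\frac1{2\pi i}\int_{\ell_t}q\,\CC_{F_n,G}\,d\lambda$. Thus
\[
(qu_t,G)=\frac1{2\pi i}\int_{\ell_t}q\,\big(a\cdot\CC_{H,G}-\CC_{F_n,G}\big)\,d\lambda,\qquad G\perp P^2(S|F).\tag{2-15}
\]
Taking $q=1$ and $G=G_j$, we see that $u_t\in\HH$ for almost all $t$.

Fix such a $t$ that is also a Lebesgue point of $t\mapsto u_t$. Choose $t_k\downarrow t$ with $u_{t_k}\in\HH$ and $u_{t_k}\to u_t$. Put
\[
F_n^k=u_t+(F_n-u_{t_k}),
\]
so that $F_n^k\in\HH$ and $F_n^k\to F_n$. We claim that $u_t\in P^2(S|H,F_n^k)$ for each $k$.

Let $G\perp P^2(S|H,F_n^k)$, and set
\[
K_-=clos(D)\cap\{\re z\le t\},\qquad K_+=clos(D)\cap\{\re z\ge t_k\}.
\]
Formula (2-14), used at $t$ and at $t_k$, gives
\[
|(qu_t,G)|\le C\sup_{K_-}|q|,\qquad|(q(F_n-u_{t_k}),G)|\le C\sup_{K_+}|q|,
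\]
with $C$ independent of $q$. By Runge's theorem there are polynomials $q_m$ tending uniformly to $1$ on $K_-$ and to $0$ on $K_+$. Then $0=(q_mF_n^k,G)\to(u_t,G)$, and the claim follows.

Stability now gives $u_t\in P^2(S|F)$. Hence (2-15) vanishes for every polynomial $q$. A compactly supported integrable function on a line, all of whose moments vanish, is zero. So (2-13) holds a.e.\ on $\ell_t$ for almost all $t$, which proves (2-12). \qed

\medskip
{\bf Proof of Theorem \ref{T3}:} Fix $f\in\HH$ and $\epsilon>0$. By Lemma \ref{Lfull}(1), (2) and Lemma \ref{Lkey}, the full tuples $F$ with $f\in\wP(S|F)$ are dense. By Lemma \ref{Lfull}(3), each of them is an interior point of $\{F:\dist(f,\wP(S|F))<\epsilon\}$. Let $f$ run through a countable dense set and let $\epsilon\to0$ along a sequence. We find that $\wP(S|F)=\HH$ on a residual set. Every stable tuple in this set generates, by Lemma \ref{Lslit}. So generating tuples are dense. They form a $G_\delta$ set because $F\mapsto\dist(f,P^2(S|F))$ is upper semicontinuous. \qed

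\section{The Cauchy Rank and the Principal Function}

Put $X=PM_z(1-P)=PM_z-M_zP$. Then $[S^*,S]=XX^*|_\HH$, so $\tr[S^*,S]=\|X\|_2^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For $\lambda\in\C$ and small $\epsilon>0$ let $L=\log(1/\epsilon)$ and
\[
\rho_\epsilon=(|z-\lambda|^2+\epsilon^2)^{-1/2},\qquad\phi_\epsilon=\overline{(z-\lambda)}\,\rho_\epsilon^2,\qquad\theta_\epsilon=1-(z-\lambda)\phi_\epsilon=\epsilon^2\rho_\epsilon^2.
\]
Note that $|\phi_\epsilon|\le\rho_\epsilon$ and $\theta_\epsilon\le\epsilon\rho_\epsilon$. Given $f,G\in\KK$, the maximal function of $|f|^2\mu$ is finite a.e., and $\CC_{f,G}$ converges absolutely a.e. Hence, for a.e.\ $\lambda$,
\[
\|\rho_\epsilon f\|^2=O(L),\qquad(\phi_\epsilon f,G)\to\CC_{f,G}(\lambda)\qquad(\epsilon\to0).\tag{3-1}
\]

\begin{Lemma}\label{Lle}
If $[S^*,S]$ is of trace class, then $r_S\le g_S$ a.e. In particular, $r_S$ is finite a.e.
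\end{Lemma}

{\bf Proof:} Let $T=S-\lambda$, $T_0=TT^*+\epsilon^2$ and $T_1=T^*T+\epsilon^2$. We have $(T^*T)^k-(TT^*)^k=[T^*(TT^*)^{k-1},T]$. So for a polynomial $q$, (1-2) gives
\[
\frac1\pi\int q'(|z-\lambda|^2)\,g_S\,dA=\tr\big(q(T^*T)-q(TT^*)\big)=\int_0^1\tr\big(q'(TT^*+\tau XX^*)XX^*\big)\,d\tau.
\]
Letting $q'(t)$ tend to $1/(t+\epsilon^2)$ uniformly on $[0,\|T\|^2]$, we obtain
\[
\log\det\big(T_0^{-1/2}T_1T_0^{-1/2}\big)=\frac1\pi\int\rho_\epsilon^2\,g_S\,dA=(2g_S(\lambda)+o(1))L\tag{3-2}
\]
at each Lebesgue point $\lambda$ of $g_S$.

Fix such a $\lambda$ at which (3-1) holds for all the vectors $e_i$ and $G_j$. Suppose that $r_S(\lambda)\ge k$. After relabeling, $[\CC_{e_i,G_j}(\lambda)]_{i,j\le k}$ is invertible. For a unit vector $G$ in the span of $G_1,\dots,G_k$, put $h=P\bar\phi_\epsilon G$. The following estimates are uniform in $G$.

Since $\HH^\perp$ is invariant under $M_z^*$, we have $T^*h=P(1-\theta_\epsilon)G=-P\theta_\epsilon G$. Thus $(T_0h,h)=O(\epsilon^2L)$. On the other hand, $(e_i,h)\to\CC_{e_i,G}(\lambda)$. So there is $c>0$ such that, for small $\epsilon$,
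\[
c\le\max_{i\le k}|(e_i,h)|^2\le\max_{i\le k}\|\rho_\epsilon e_i\|^2\,\|h/\rho_\epsilon\|^2\le CL\,(T_1h,h).
\]
Therefore $(T_1h,h)\ge c'\epsilon^{-2}L^{-2}(T_0h,h)$ on a subspace of dimension $k$, with $c'>0$. By the min-max principle, the operator $T_0^{-1/2}T_1T_0^{-1/2}\ge1$ has $k$ eigenvalues that are at least $c'\epsilon^{-2}L^{-2}$. Comparison with (3-2) gives $g_S(\lambda)\ge k$. \qed

\begin{Lemma}\label{Leq}
If $[S^*,S]$ is of trace class, then $r_S=g_S$ a.e.
\end{Lemma}

{\bf Proof:} Write $X=\sum_ks_k(\cdot,v_k)u_k$, where $\{u_k\}\subset\HH$ and $\{v_k\}\subset\HH^\perp$ are orthonormal and the $s_k$ are the singular values. Let $X_K$ be the sum of the first $K$ terms. We prove that, as $K\to\infty$,
\[
\sum_{k\le K}s_k\,\CC_{u_k,v_k}\to g_S,\tag{3-3}
\]
\[
\sum_{k\le K}s_k\,\CC_{f,v_k}\,\CC_{u_k,G}\to\CC_{f,G}\qquad(f\in\HH,\ G\in\HH^\perp),\tag{3-4}
\]
both in measure on $D$. All these functions vanish off $D$.

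\emph{Proof of (3-3).} Let $\phi$ be a polynomial in $z,\bar z$. The commutator $Y_\phi=[\phi(M_z),P]$ is Hilbert--Schmidt, and $Y_z=-X$. On $\HH$ we have $XY_\phi=[P\phi P,S]$. By (1-2) and (2-1), the function $R_K=g_S-\sum_{k\le K}s_k\CC_{u_k,v_k}$ satisfies
\[
\frac1\pi\int R_K\,\dbar\phi\,dA=\tr\big((X-X_K)Y_\phi\big).
\]

We express the right side as a double operator integral. Left and right multiplication by $M_z$ are commuting normal operators on the Hilbert--Schmidt class. Let $\mathcal E$ be their joint spectral measure, in the variables $(z,w)$. The identity $[M_z,Y_\phi]=[\phi(M_z),Y_z]$ reads $(z-w)Y_\phi=(\phi(z)-\phi(w))Y_z$. The projection $\mathcal E\{z=w\}$ compresses an operator to its diagonal blocks on the eigenspaces of $M_z$, so it annihilates every $Y_\phi$. Hence $Y_\phi=\iint\phi[z,w]\,d\mathcal E\,Y_z$, and
\[
\frac1\pi\int R_K\,\dbar\phi\,dA=\iint\phi[z,w]\,d\tau_K(z,w).\tag{3-5}
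\]
Here $\tau_K$ is a measure with no mass on the diagonal, and $\|\tau_K\|\le\|X-X_K\|_2\|X\|_2\to0$.

By $C^1$ approximation, (3-5) holds for all smooth $\phi$. Take $\phi=-\CC(\psi\,dA)$ with $\psi\in C_c^\infty(\C)$. This shows that, as a distribution in $\lambda$,
\[
R_K=-\iint\frac{d\tau_K(z,w)}{(z-\lambda)(w-\lambda)}.
\]
Let $\sigma_{z,w}$ be the indicator of the disc $|\lambda-z|\le|z-w|$, divided by its area. Its Beurling transform, with kernel $(\zeta-\lambda)^{-2}$, is
\[
\mathcal B\sigma_{z,w}(\lambda)=\chi_{\{|\lambda-z|>|z-w|\}}(z-\lambda)^{-2}.
\]
The difference $((z-\lambda)(w-\lambda))^{-1}-\mathcal B\sigma_{z,w}(\lambda)$ is integrable in $\lambda$. By scaling, its $L^1$ norm is an absolute constant. Thus $R_K=\mathcal B\sigma+\sigma'$ as distributions, with $\|\sigma\|_{L^1}+\|\sigma'\|_{L^1}\le C\|\tau_K\|$. Mollify, apply the weak type inequality for $\mathcal B$, and pass to the limit using $R_K\in L^1$. The result is $A\{|R_K|>t\}\le C\|\tau_K\|/t$, which gives (3-3).

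\emph{Proof of (3-4).} Since $X=P(M_z-\lambda)-(M_z-\lambda)P$, we have
\[
(X\phi_\epsilon f,\bar\phi_\epsilon G)=(\phi_\epsilon f,G)-(P\theta_\epsilon f,\bar\phi_\epsilon G)+(P\phi_\epsilon f,\theta_\epsilon G).
\]
By (3-1) the last two terms are $O(\epsilon L)$, so the left side tends to $\CC_{f,G}(\lambda)$ a.e. Take $\epsilon=K^{-3}$. As $\|X-X_K\|=O(K^{-1/2})$, replacing $X$ by $X_K$ changes the left side by $O(K^{-1/2}L)$. Therefore
\[
\sum_{k\le K}s_k\,(\phi_\epsilon f,v_k)\,(\phi_\epsilon u_k,G)\to\CC_{f,G}(\lambda)\quad\text{a.e.}
\]

Now $\int|\phi_\epsilon(z)-(z-\lambda)^{-1}|\,dA(\lambda)=\pi^2\epsilon$. So each of the $2K$ inner products differs from the corresponding Cauchy transform by $O(\epsilon)$ in $L^1(D)$, and all these functions are bounded in $L^1(D)$. The difference between the last sum and the sum in (3-4) is thus dominated by a product of two functions with $L^1(D)$ norms $O(K\epsilon)$ and $O(K)$. Since $K^2\epsilon\to0$, it tends to $0$ in measure. This proves (3-4).

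Where $r_S=0$, (3-3) gives $g_S=0$. By Lemma \ref{Lle}, almost all of the rest of the plane is a countable union of sets on which $r_S$ is a finite constant $r$ and a fixed $r\times r$ submatrix $\Theta=[\CC_{e_i,G_j}]$ is invertible. On such a set, bordering $\Theta$ by one row and one column gives a singular matrix. Hence
\[
\CC_{u_k,v_k}=\sum_{i,j}\CC_{u_k,G_j}\,(\Theta^{-1})_{ji}\,\CC_{e_i,v_k}\quad\text{a.e.}
\]
Multiply by $s_k$ and sum over $k$. By (3-3) and (3-4),
\[
g_S=\sum_{i,j}(\Theta^{-1})_{ji}\Theta_{ij}=r
\]
a.e.\ on the set. \qed

\medskip
{\bf Proof of Theorem \ref{T1}:} Clearly (1) implies (2). If $G\in\HH^\perp$, then (2-2) holds a.e.\ for rational functions with poles off $\sigma(S)$. Given rational generators $F_1,\dots,F_N$, we can choose each $e_i$ to be a rational function times some $F_l$. This shows that
\[
r_S\le m_R(S)\quad\text{a.e.}\tag{3-6}
\]
So (2) implies (3), together with $d\le m_R(S)$, by the Berger--Shaw Theorem and Lemma \ref{Leq}.

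Assume (3). By Lemma \ref{Leq}, $d=\|r_S\|_\infty$ is an integer. It is positive because $\int g_S\,dA=\pi\tr[S^*,S]>0$. Theorem \ref{T3} gives (1), the upper bound, and the assertion about generating tuples. \qed

\medskip
{\bf Proof of Theorem \ref{T2}:} A normal summand affects neither the trace, nor $g_S$, nor $r_S$. So we may assume that $S$ is pure. In view of Lemma \ref{Leq}, it remains to show that $\int r_S\,dA<\infty$ implies $\|X\|_2<\infty$.

Let $F=(e_1,\dots,e_K)$ and $\HH_K=\wP(S|F)$. The restriction $S_K=S|_{\HH_K}$ is pure, and $\KK\ominus\HH_K=\YY(F)$. Let $h=\psi\cdot F$ be one of the spanning vectors (2-4), so that $\psi=\CC(b\,dA)$ with $b=Q_F\beta$. For $G\in\YY(F)$ and a.e.\ $\lambda$, Fubini's theorem gives
\[
\CC_{h,G}(\lambda)-\psi(\lambda)\cdot\CC_{F,G}(\lambda)=\int\psi[z,\lambda]\cdot\langle F,G\rangle\,d\mu(z)=-\int\frac{b(\zeta)\cdot\CC_{F,G}(\zeta)}{\zeta-\lambda}\,dA(\zeta)=0.
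\]
Since $\CC_{F,G}\in V_F$, it follows that $r_{S_K}\le\dim V_F\le\min(K,r_S)$ a.e.

By Theorem \ref{T3}, $S_K$ is multicyclic. The Berger--Shaw Theorem and Lemma \ref{Leq} then give
\[
\pi\|P_KM_z(1-P_K)\|_2^2=\pi\tr[S_K^*,S_K]=\int r_{S_K}\,dA\le\int r_S\,dA,
\]
where $P_K$ is the projection onto $\HH_K$. We have $e_1,\dots,e_K\in\HH_K\subset\HH$, so $P_K\to P$ strongly. By Fatou's lemma, $\pi\|X\|_2^2\le\int r_S\,dA$. \qed

\medskip
{\bf Proof of Corollary \ref{C1}:} Let $\lambda$ be a point that is not an atom of $\mu$. If $f=(S-\lambda)h$ with $h\in\HH$, then $\CC_{f,G_j}(\lambda)=(h,G_j)=0$. When the range of $S-\lambda$ is closed it has codimension $N(\lambda)$. Hence $r_S\le N$ a.e.

If either side of the trace identity is finite, Theorem \ref{T2} shows that $[S^*,S]$ is of trace class. A pure subnormal operator has no eigenvalues, so $S-\lambda$ is then bounded below and essentially normal for a.e.\ $\lambda$. It is therefore Fredholm, and $g_S=N$ a.e. This proves the identity. The inequality $N\le m_R(S)$ holds for every operator. If $d<\infty$, then $\int N\,dA<\infty$, and Theorem \ref{T1} gives the upper bound. \qed

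\medskip
{\bf Proof of Corollary \ref{C2}:} The dual $T$ is pure because $M_z$ is minimal, and its own dual is $S$. The matrix defining $r_T(\bar\lambda)$ is the adjoint of the matrix defining $r_S(\lambda)$. Apply (3-6) and Theorem \ref{T3}. \qed

\medskip
We close with two examples on the limits of Theorem \ref{T1}.

\begin{Example}\label{E1}
For each $d\ge1$ there are pure subnormal operators with $\|g_S\|_\infty=d$ and $m(S)=d$, and others with $\|g_S\|_\infty=d$ and $m_R(S)\ge2d$.
\end{Example}

{\bf Proof:} For the first assertion take $d$ copies of the unilateral shift $U$. For the second, let $U'$ be multiplication by $z$ on the Hardy space of the annulus $1<|z|<2$, and let $S$ be the sum of $d$ copies of $U\oplus U'$. Then $g_S=d$ a.e.\ on $\{|z|<2\}$, while $M_z$ has spectral multiplicity $2d$ on the unit circle. Rational generators of $S$ generate $\KK$ as a reducing subspace, so at least $2d$ are needed. \qed

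\begin{Example}\label{E2}
There is a pure hyponormal operator $T$ with trace class self-commutator and with the principal function of the unilateral shift, such that $m_R(T)=\infty$.
\end{Example}

{\bf Proof:} Let $\mathbb D$ be the unit disc and let $0<c<1$. We use the following facts about rank one self-commutators (\cite{c84}; see also \cite{mp89}). There is a pure hyponormal operator $T_c$ with $[T_c^*,T_c]=\xi\otimes\xi$, spectrum $clos(\mathbb D)$, and principal function $c\chi_{\mathbb D}$. It has a bounded, weakly continuous vector function $k$ such that $(T_c-w)^*k(w)=\xi$ and, for distinct $z,w\in\mathbb D$,
\[
1-(k(w),k(z))=\exp\Big(-\frac c\pi\int_{\mathbb D}\frac{dA(\zeta)}{(\zeta-z)(\bar\zeta-\bar w)}\Big)=\frac{|z-w|^{2c}}{(1-z\bar w)^c}.
\]

For $\psi\in C_c^\infty(\frac12\mathbb D)$ put $J_c\psi=\int k(w)\,\partial\psi(w)\,dA(w)$. Then $T_c^*J_c\psi=J_c(\bar w\psi)$. Integration by parts gives
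\[
\|J_c\psi\|^2=c^2\iint\frac{|z-w|^{2c-2}}{(1-z\bar w)^c}\,\psi(w)\overline{\psi(z)}\,dA(w)\,dA(z).
\]
By Schur's test, $J_c$ is bounded on $L^2(\frac12\mathbb D)$, and $J_c^*$ intertwines $T_c$ with multiplication by $z$. The kernel above has no zeros. So the functions in the range of $J_c^*$ do not all vanish on a common set of positive area.

Let $T=\bigoplus_{j\ge1}T_{2^{-j}}$. Then $\tr[T^*,T]=1$, $g_T=\chi_{\mathbb D}$, and $\sigma(T)=clos(\mathbb D)$. For each $N$, the first $N$ maps $J^*_{2^{-j}}$ intertwine $T$ with multiplication by $z$ on $L^2(\frac12\mathbb D,\C^N)$, and their joint range lies in no proper reducing subspace. Hence $m_R(T)\ge N$ for all $N$. \qed

\medskip
The space $V(\lambda)+V(\lambda')$ in Lemma \ref{Lkey} can have dimension $2d$. With $n=2d$ it would then be a hyperplane in $\C^{n+1}$, and $b(\gamma,W)$ would just fail to be locally square integrable in $\gamma$. For this reason our argument does not close the gap between Theorem \ref{T1} and Example \ref{E1}.

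\begin{Problem}
Does $m(S)\le2\|g_S\|_\infty$ hold for every pure subnormal operator with trace class self-commutator?
\end{Problem}

\end{document}
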